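\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\fl}{\overline{f}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{A short proof of the limit theorems for\\
nearly critical Galton--Watson processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kevei and Kubatovics proved that a nearly critical Galton--Watson process
in varying environment has a geometric limit when conditioned on survival,
and a compound-Poisson limit when immigration is added. We derive both
results from one elementary lemma, which recognizes the logarithm of the
relevant generating function as a Riemann sum along the iterates of the
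offspring generating functions. The argument needs only the first moment
of the immigration, and it gives the L\'evy measure of the limit without
further assumptions.
\end{abstract}

\section{Introduction}

A branching process in varying environment (BPVE) is given by
\begin{equation} \label{eq:X}
X_0 = 1, \qquad X_n = \sum_{j=1}^{X_{n-1}} \xi_{n,j}, \quad n \geq 1.
\end{equation}
The offspring numbers $\xi_{n,j}$ are independent, and $\xi_{n,j}$ is a
copy of a nonnegative integer valued variable $\xi_n$ with generating
function (g.f.) $f_n$. Write $\fl_n = f_n'(1)$ and $\delta_n = 1 - \fl_n$.
Kersting \cite{Kersting} gives a general account of extinction and of
conditional limit theorems for such processes.

Following Kevei and Kubatovics \cite{KK22}, we consider the
\emph{nearly critical} case, described by the conditions below.
Unspecified limits are taken as $n \to \infty$.
\begin{itemize}
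\item[(C1)] $\delta_n > 0$, $\delta_n \to 0$, and $\sum_n \delta_n = \infty$;
\item[(C2)] $f_n''(1)/\delta_n \to \nu \in [0,\infty)$;
\item[(C3)] if $\nu > 0$, then $f_n'''(1)/\delta_n \to 0$.
\end{itemize}
By (C1) extinction is certain. It was shown in \cite{KK22} that, given
survival up to time $n$, the law of $X_n$ is asymptotically geometric.

\smallskip

The corresponding process with immigration is
\begin{equation} \label{eq:Y}
Y_0 = 0, \qquad Y_n = \sum_{j=1}^{Y_{n-1}} \xi_{n,j} + \varepsilon_n,
\quad n \geq 1,
\end{equation}
where the nonnegative integer valued variables $\varepsilon_n$ are
independent of each other and of the offspring numbers. Gy\"orfi et
al.~\cite{GyIPV} found compound-Poisson limits for $Y_n$ when the offspring
are Bernoulli. Kevei \cite{Kevei} extended this to general offspring with
$\nu = 0$, and obtained negative binomial limits for $\nu > 0$ and almost
Bernoulli immigration. More general immigration was treated in \cite{KK22},
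under conditions on the factorial moments. The journal version \cite{KK24}
also admits some generations with $\fl_n \geq 1$, and functional limit
theorems followed in \cite{KKfun}.

The only earlier proofs of the theorems of \cite{KK22} that we know of use
Kersting's shape function and Toeplitz summation to approximate the composite
g.f.'s. In \cite{KK22} the approximation is inserted into a Taylor expansion
of the immigration g.f., and each term is handled separately. The L\'evy
measure of the limit is then recovered with Stirling numbers, Carleman's
condition and binomial identities.

We show that no asymptotic formula for the composite g.f.'s is needed. Their
values at a point $s$ form a partition of $[s,1]$, and the logarithm of
$\E s^{Y_n}$ is, up to a small error, a Riemann sum \emph{for this very
partition}. Since any fine partition gives the same integral, we never have
to locate its points. The conditional limit theorem is a special case.

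Several ingredients are classical. For offspring g.f.~$f$ and immigration
g.f.~$h$, the integral of $(1-h(t))/(f(t)-t)$ describes the stationary law in
continuous time, going back to Sevastyanov \cite{Sev}. That the limit of
$Y_n$ is such a stationary law was shown in \cite{KKfun}. In the homogeneous
discrete time model, finiteness of the same integral is the criterion of
Foster and Williamson \cite{FW} for a limit law to exist. A Riemann sum also
occurs in \cite{KK22}, after the shape function estimates, for the partition
formed by the products of the means. Finally, the telescoping product
\eqref{eq:tele} is a standard device for subcritical processes, see
\cite[Chapter I]{AN}. It is the g.f.~of the number of individuals on one side
of the spine in the size-biased tree of \cite{LPP}.

\smallskip

The theorems are stated in Section \ref{sec:results} and proved in Section
\ref{sec:proofs}. The proofs use only calculus and the continuity theorem
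for g.f.'s.

\section{Main results} \label{sec:results}

Throughout, $\rho = \nu/(2+\nu)$ and $0^0 = 1$.

\subsection{Yaglom-type limit theorem}

The first result is \cite[Theorem 1]{KK22}. Here it is understood that
$\fl_n > 0$ for all $n$, since otherwise the conditioning is undefined.

\begin{theorem} \label{thm:yaglom}
Under (C1)--(C3), the law of $X_n$ given $X_n > 0$ converges to the
geometric law with parameter $2/(2+\nu)$, that is,
\[
\p ( X_n = k \mid X_n > 0 ) \to (1-\rho) \rho^{k-1}, \quad k \geq 1.
\]
\end{theorem}

\subsection{Processes with immigration} \label{ssec:imm}

Let $m_{n,k} = k! \, \E \binom{\varepsilon_n}{k}$ be the $k$th factorial
moment of $\varepsilon_n$. In \cite{KK22} one of the following is assumed,
with finite limits $\lambda_k$:
\begin{itemize}
\item[(C4)] $m_{n,k}/(k! \, \delta_n) \to \lambda_k$ for $1 \leq k \leq K$,
where $\lambda_K = 0$;
\item[(C4')] $m_{n,k}/(k! \, \delta_n) \to \lambda_k$ for all $k \geq 1$,
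where $\limsup_{k \to \infty} \lambda_k^{1/k} \leq 1$.
\end{itemize}
It is easier to work with a condition that turns out to be weaker than both:
\begin{itemize}
\item[(C5)] $\limsup m_{n,1}/\delta_n < \infty$, and
$q_j = \lim \p(\varepsilon_n = j)/\delta_n$ exists for all $j \geq 1$.
\end{itemize}

\begin{theorem} \label{thm:imm}
Under (C1)--(C3) and (C5), $Y_n$ converges in distribution to a
compound-Poisson variable $Y$. With $Q(t) = \sum_{j \geq 1} q_j (1-t^j)$,
the g.f.~of $Y$ is
\begin{equation} \label{eq:fY}
f_Y(s) = \exp \left\{ - \int_s^1
\frac{Q(t) \, \dd t}{(1-t) \left( 1 + \frac{\nu}{2}(1-t) \right)} \right\}
= \exp \left\{ \sum_{r=1}^\infty A_r (s^r - 1) \right\}
\end{equation}
for $s \in [0,1]$, where
\begin{equation} \label{eq:A}
A_r = \frac{1}{r} \sum_{j=1}^\infty q_j
\left( \rho^{\, r - \min(j,r)} - \rho^r \right).
\end{equation}
\end{theorem}

\begin{theorem} \label{thm:mom}
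Assume (C1)--(C3), and either (C4) or (C4'). Put $\kappa = K-1$ in the first
case and $\kappa = \infty$ in the second. Then (C5) holds, so Theorem
\ref{thm:imm} applies. Moreover, for $s \in (0,1]$,
\[
\log f_Y(s) = - \sum_{k=1}^{\kappa} \frac{2^k \lambda_k}{\nu^k}
\left( \log \left( 1 + \frac{\nu}{2}(1-s) \right)
+ \sum_{i=1}^{k-1} (-1)^i \frac{\nu^i}{i 2^i} (1-s)^i \right)
\]
if $\nu > 0$, and $\log f_Y(s) = \sum_{k=1}^\kappa \lambda_k (s-1)^k/k$
if $\nu = 0$.
\end{theorem}

\begin{remark}
Theorems \ref{thm:imm} and \ref{thm:mom} contain Theorems 2, 3 and 4 of
\cite{KK22}. As $1/\rho = 1 + 2/\nu$, formula \eqref{eq:A} agrees with the
one in \cite[Theorem 4]{KK22}. Under (C4') it was proved there with the extra
assumption $\limsup_{k \to \infty} \lambda_k^{1/k} \leq 1/2$.
\end{remark}

\begin{example}
Let $(q_j)_{j \geq 1}$ be a probability distribution with finite mean, and
let $\p(\varepsilon_n = j) = \delta_n q_j$ for $j \geq 1$. Then (C5) holds.
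If $(q_j)$ has infinite variance, both (C4) and (C4') fail. If $q_j = 2^{-j}$,
then $\lambda_k = 2$ for all $k$, so (C4') holds but the extra assumption
above does not.
\end{example}

\begin{remark} \label{rem:super}
The requirement $\fl_n < 1$ can be relaxed. Let $S = \{ n : \fl_n \geq 1 \}$,
and take the limits in (C2)--(C5) and (C4') along $n \notin S$. All three
theorems remain true if (C1) is replaced by
\[
\delta_n \to 0, \qquad \sum_{n \notin S} \delta_n = \infty, \qquad
\sum_{n \in S} \left( |\delta_n| + f_n''(1) + m_{n,1} \right) < \infty,
\]
with $m_{n,1}$ omitted for Theorem \ref{thm:yaglom}. This covers the setting
of \cite{KK24}, as restated in \cite{KKfun}, where
$\sum_{n \in S} |\delta_n| < \infty$ and both $f_n''(1)$ and $m_{n,1}$ are at
most a constant times $|\delta_n|$. The proof is in Subsection
\ref{ssec:super}.
\end{remark}

\section{Proofs} \label{sec:proofs}

\subsection{Preparation}

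We use the continuity theorem (cf.~\cite[Section XI.6]{Feller}) in the
following form. If $0 \leq a_{n,i} \leq C$, then $a_i = \lim_n a_{n,i}$ exists
for every $i$ if and only if $\lim_n \sum_i a_{n,i} t^i$ exists for every
$t \in (0,1)$, and then the latter limit is $\sum_i a_i t^i$. One direction is
dominated convergence. The other follows by diagonal selection, because a
power series determines its coefficients.

Put $f_{j,n} = f_{j+1} \circ \cdots \circ f_n$ and
$\fl_{j,n} = \fl_{j+1} \cdots \fl_n$, with $f_{n,n}(s) = s$ and
$\fl_{n,n} = 1$. By convexity and (C1),
\begin{equation} \label{eq:forget}
0 \leq 1 - f_{j,n}(s) \leq \fl_{j,n} \to 0
\quad \text{for fixed $j$ and $s \in [0,1]$.}
\end{equation}

For $t \in [0,1)$, Taylor's formula gives
\begin{equation} \label{eq:taylor}
f_n(t) = 1 - \fl_n (1-t) + \delta_n c_n(t) (1-t)^2,
\end{equation}
where $c_n(t) = f_n''(\theta)/(2 \delta_n) \geq 0$ for some $\theta \in (t,1)$.
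We have
\begin{equation} \label{eq:c}
c_n(t) \to \frac{\nu}{2} \quad \text{uniformly on } [0,1).
\end{equation}
For $\nu = 0$ this follows from (C2) and $f_n''(\theta) \leq f_n''(1)$. For
$\nu > 0$ it follows from (C2), (C3) and
$0 \leq f_n''(1) - f_n''(\theta) \leq f_n'''(1)$. In particular,
\begin{equation} \label{eq:step}
f_n(t) - t = \delta_n (1-t) \left( 1 + c_n(t)(1-t) \right)
\end{equation}
is positive on $[0,1)$ and tends to $0$ uniformly.

\begin{lemma} \label{lemma:riemann}
Assume (C1)--(C3). Let $h_1, h_2, \ldots$ be probability g.f.'s, and put
\[
\psi_n(t) = \frac{1 - h_n(t)}{f_n(t) - t}, \quad t \in [0,1).
\]
Suppose that $\psi_n \leq M$ for some constant $M$ and all large $n$, and that
$\psi_n \to \psi$ locally uniformly on $[0,1)$. Then
\[
\prod_{j=1}^n h_j(f_{j,n}(s)) \to
\exp \left\{ - \int_s^1 \psi(t) \, \dd t \right\}, \quad s \in [0,1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:forget} each fixed factor tends to $1$. We may therefore discard
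finitely many initial generations and assume that $\fl_j > 0$ and
$\psi_j \leq M$ for all $j$. Suppressing the dependence on $n$, write
\[
s_j = f_{j,n}(s), \qquad
\Delta_j = s_{j-1} - s_j = f_j(s_j) - s_j, \qquad
x_j = 1 - h_j(s_j).
\]
Then $s = s_n < s_{n-1} < \cdots < s_0 < 1$, and by the definition of $\psi_j$,
\[
x_j = \psi_j(s_j) \Delta_j .
\]

Fix $u \in (s,1)$, and let $k = k(n)$ be the largest index with $s_k > u$.
By \eqref{eq:forget}, it exists for large $n$, and $k \to \infty$. Hence,
uniformly in $k < j \leq n$, we have $\Delta_j \to 0$ and, as $s_j \leq u$,
also $\psi_j(s_j) - \psi(s_j) \to 0$. In particular $s_k \to u$, because
$u < s_k \leq u + \Delta_{k+1}$. Being a locally uniform limit, $\psi$ is
continuous on $[0,1)$, so
\begin{equation} \label{eq:cell}
x_j = \int_{s_j}^{s_{j-1}} \psi(t) \, \dd t + o(\Delta_j)
\quad \text{uniformly in } k < j \leq n.
\end{equation}
Since $\sum_{j \leq n} \Delta_j \leq 1$ and $\sum_{j \leq k} \Delta_j \leq 1-u$,
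we obtain
\begin{equation} \label{eq:three}
\sum_{j > k} x_j \to \int_s^u \psi(t) \, \dd t, \qquad
\max_{j > k} x_j \to 0, \qquad
\sum_{j \leq k} x_j \leq M(1-u).
\end{equation}
As $\log(1-x) \sim -x$ for $x \to 0$, the first two relations give
$\prod_{j > k} (1 - x_j) \to \exp \{ - \int_s^u \psi(t) \, \dd t \}$. By the
third, $\prod_{j \leq k} (1-x_j)$ lies between $1 - M(1-u)$ and $1$.
Letting $u \uparrow 1$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:yaglom}}

\begin{proof}[Proof of Theorem \ref{thm:yaglom}]
We apply Lemma \ref{lemma:riemann} to the probability g.f.'s
\[
h_n(t) = \frac{1 - f_n(t)}{\fl_n (1-t)}
= \sum_{i=0}^\infty \frac{\p(\xi_n > i)}{\fl_n} \, t^i .
\]
By \eqref{eq:taylor}--\eqref{eq:step}, uniformly on $[0,1)$,
\[
\psi_n(t) = \frac{c_n(t)}{\fl_n \left( 1 + c_n(t)(1-t) \right)}
\to \frac{\nu/2}{1 + \frac{\nu}{2}(1-t)}.
\]
The limit is bounded, and its integral over $[s,1]$ is
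$\log(1 + \frac{\nu}{2}(1-s))$. The product in the lemma telescopes, so for
$s \in [0,1)$
\begin{equation} \label{eq:tele}
\frac{1 - f_{0,n}(s)}{\fl_{0,n}(1-s)} = \prod_{j=1}^n h_j(f_{j,n}(s))
\to \frac{1}{1 + \frac{\nu}{2}(1-s)}.
\end{equation}
Since $f_{0,n}$ is the g.f.~of $X_n$, using \eqref{eq:tele} at $s$ and at $0$
yields
\[
\E [ s^{X_n} \mid X_n > 0 ] = 1 - \frac{1 - f_{0,n}(s)}{1 - f_{0,n}(0)}
\to 1 - \frac{(1 + \frac{\nu}{2})(1-s)}{1 + \frac{\nu}{2}(1-s)}
= \frac{(1-\rho) s}{1 - \rho s}.
\]
The continuity theorem gives the claim.
\end{proof}

\subsection{Proofs of Subsection \ref{ssec:imm}}

Now let $h_n$ be the g.f.~of $\varepsilon_n$, and put
\begin{equation} \label{eq:Qn}
Q_n(t) = \frac{1 - h_n(t)}{\delta_n}
= \sum_{j=1}^\infty \frac{\p(\varepsilon_n = j)}{\delta_n} (1 - t^j).
\end{equation}
Under any of (C4), (C4') and (C5), there is an $M$ such that
$m_{n,1} \leq M \delta_n$ for all large $n$. The estimates below refer to
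such $n$.

\begin{proof}[Proof of Theorem \ref{thm:imm}]
Iterating $\E s^{Y_n} = h_n(s) \, \E [ f_n(s)^{Y_{n-1}} ]$ shows that
$\E s^{Y_n}$ is the product in Lemma \ref{lemma:riemann}.
By Markov's inequality, the terms with $j > J$ contribute at most $M/J$ to
\eqref{eq:Qn}. By Fatou's lemma the same holds for $Q$. Hence $Q_n \to Q$
uniformly on $[0,1]$. Also $Q_n(t) \leq M(1-t)$, since $1 - t^j \leq j(1-t)$.
Thus, by \eqref{eq:c} and \eqref{eq:step},
\[
M \geq \psi_n(t) = \frac{Q_n(t)}{(1-t) \left( 1 + c_n(t)(1-t) \right)}
\to \frac{Q(t)}{(1-t) \left( 1 + \frac{\nu}{2}(1-t) \right)} = \psi(t)
\]
locally uniformly on $[0,1)$. By the lemma, $\E s^{Y_n}$ converges to the first
expression in \eqref{eq:fY}.

To expand $\psi$, note that
\[
\frac{1}{(1-t) \left( 1 + \frac{\nu}{2}(1-t) \right)}
= \frac{1}{1-t} - \frac{\rho}{1 - \rho t}
= \sum_{r=1}^\infty (1 - \rho^r) t^{r-1}.
\]
After multiplication by $1 - t^j$, the coefficient of $t^{r-1}$ is
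$1 - \rho^r$ for $r \leq j$, and $\rho^{r-j} - \rho^r$ for $r > j$. These
numbers are nonnegative, so we may sum over $j$ with weights $q_j$ to get
$\psi(t) = \sum_{r} r A_r t^{r-1}$, and then integrate term by term. This gives
the second expression in \eqref{eq:fY}. It is a compound-Poisson g.f., because
$A_r \geq 0$ and $\sum_r A_r = \int_0^1 \psi(t) \, \dd t \leq M$. The
continuity theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mom}]
Fix $t \in (0,1)$. Whenever $m_{n,\ell} < \infty$, Taylor's formula for $h_n$
at $1$ gives
\[
\left| \frac{Q_n(t)}{1-t}
- \sum_{k=1}^{\ell-1} \frac{m_{n,k}}{k! \, \delta_n} (t-1)^{k-1} \right|
\leq \frac{m_{n,\ell}}{\ell! \, \delta_n} (1-t)^{\ell-1}.
\]
Under (C4) take $\ell = K$ and let $n \to \infty$. Under (C4') let
$n \to \infty$ and then $\ell \to \infty$, noting that
$\lambda_\ell (1-t)^{\ell-1}$ tends to $0$ geometrically fast. In both cases
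\begin{equation} \label{eq:tails}
\sum_{i=0}^\infty \frac{\p(\varepsilon_n > i)}{\delta_n} \, t^i
= \frac{Q_n(t)}{1-t} \to \sum_{k=1}^\kappa \lambda_k (t-1)^{k-1}.
\end{equation}
The coefficients on the left lie in $[0,M]$, so each of them converges by the
continuity theorem. Taking differences of consecutive coefficients proves (C5).

By the previous proof $Q_n \to Q$, so the last series in \eqref{eq:tails}
equals $Q(t)/(1-t)$. For $s > 0$ it converges uniformly on $[s,1]$, and
\eqref{eq:fY} becomes
\[
\log f_Y(s) = - \sum_{k=1}^\kappa \lambda_k
\int_s^1 \frac{(t-1)^{k-1}}{1 + \frac{\nu}{2}(1-t)} \, \dd t .
\]
For $\nu = 0$ the integral is $-(s-1)^k/k$. For $\nu > 0$, put
$z = \frac{\nu}{2}(1-s)$ and substitute $y = \frac{\nu}{2}(1-t)$. By the finite
geometric series, the integral equals
\[
\frac{2^k}{\nu^k} \int_0^z
\left( \frac{1}{1+y} - \sum_{i=1}^{k-1} (-y)^{i-1} \right) \dd y
= \frac{2^k}{\nu^k}
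\left( \log(1+z) + \sum_{i=1}^{k-1} \frac{(-z)^i}{i} \right),
\]
which is the stated formula.
\end{proof}

\subsection{Proof of Remark \ref{rem:super}} \label{ssec:super}

This subsection is not needed for Theorems \ref{thm:yaglom}--\ref{thm:mom}.

\begin{proof}[Proof of Remark \ref{rem:super}]
The product formulas are unchanged, and the proofs above verify the hypotheses
on $\psi_n$ along $n \notin S$. It remains to check that this suffices in Lemma
\ref{lemma:riemann}.

The numbers $e_j = |\delta_j| + f_j''(1) + h_j'(1)$ are summable over $S$. (For
Theorem \ref{thm:yaglom}, note that $h_j'(1) = f_j''(1)/(2 \fl_j)$.) The
products $\fl_{j,n}$ are bounded in $j$ and $n$, and \eqref{eq:forget} still
holds. Taylor's formula gives
$|\Delta_j| + x_j \leq e_j (1 - s_j) \leq e_j \fl_{j,n}$, so by dominated
convergence
\[
\eta_n := \sum_{j \leq n, \, j \in S} \left( |\Delta_j| + x_j \right) \to 0.
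\]
Define $k$ as before. Again $k \to \infty$ and $s_k \to u$, and \eqref{eq:cell}
holds for $j \notin S$. The steps $\Delta_j$ with $j \notin S$ are positive.
Their sum is at most $1 + \eta_n$, and the sum of those with $j \leq k$ is at
most $1 - u + \eta_n$. The indices in $S$ contribute at most $\eta_n$ to any sum
of the $x_j$, and at most $M \eta_n$ in absolute value to the telescoping sum of
the oriented integrals in \eqref{eq:cell}. Hence \eqref{eq:three} holds with
$(M+1)\eta_n$ added to the last bound, and the proof ends as before.
\end{proof}

\end{document}
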